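\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\begin{document}

\title{On the Fibers of Positively Curved Submersions with Bounded Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under bounded holonomy, Wilhelm's inequality for positively curved Riemannian submersions holds once the dimension of the fiber is replaced by its rank as a homogeneous space. If the base has nontrivial $\pi_2$, this confines the fiber to Berger's list and reduces the existence of such metrics to an inequality that is linear in the vertical cometric.
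\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:M\to B$ be a Riemannian submersion between compact connected manifolds, with base of dimension $n\geq 2$ and connected fiber $F$ of dimension $k\geq1$. The conjecture of Petersen and Wilhelm predicted that $k<n$ whenever $M$ has positive sectional curvature. It is now known to be false \cite{CGS,LPa,LPb}. Our main result shows that a form of it survives.

\begin{theoremA}\label{thm:rank}
Suppose that $M$ is positively curved and that $\pi$ has bounded holonomy. Then the closure $G$ of the restricted holonomy group is a compact Lie group, $F=G/L$ is homogeneous, and
\[\rank (G/L)<n.\]
Moreover, $\rank(G/L)<j$ for every $j\geq2$ such that $\pi_j(B)\neq0$.
\end{theoremA}

\emph{Bounded holonomy} is the hypothesis under which Speran\c ca \cite{Spe} proved that $n$ is even. It holds whenever the holonomy group lies in a compact Lie group acting on $F$. The \emph{rank} of $G/L$ is the largest dimension of an abelian subalgebra of $\lie g$ orthogonal to $\lie l$. It is the usual rank for a symmetric space and the dimension for a torus. Two consequences follow at once.

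\begin{cor}\label{cor:berger}
If in addition $\pi_2(B)\neq0$ and $k\geq2$, then the normal homogeneous metrics on $F$ are positively curved. Hence $F$ is finitely covered by a compact rank one symmetric space or by one of
\[B^7=SO(5)/SO(3),\quad B^{13}=SU(5)/Sp(2)\!\cdot\! S^1,\quad W^7=(SU(3)\times SO(3))/U(2).\]
\end{cor}

\begin{cor}\label{cor:top}
If, in Theorem \ref{thm:rank}, $F$ is diffeomorphic to a compact Lie group of rank $r$ or to a product of $r$ odd-dimensional spheres, then $r<n$.
\end{cor}

Theorem \ref{thm:rank} does not bound the dimension of a fiber of rank one, and we have not obtained such a bound in general. We do obtain it over the round two-sphere.

\begin{theoremA}\label{thm:round}
Suppose that $M$ is positively curved, $\pi$ has bounded holonomy and $B$ is a round two-sphere. If $F$ is simply connected, then $k\leq3$.
\end{theoremA}

Both theorems rest on one inequality along horizontal geodesics. For the fibers in Corollary \ref{cor:berger}, that inequality is the only obstruction. Its terms are defined in section \ref{sec:holintro}. Apart from $\sigma$, they depend only on the horizontal distribution and on the metric of the base.

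\begin{theoremA}\label{thm:linear}
Let $\pi:M\to B$ be a compact fiber bundle, $g_B$ a positively curved metric on $B$, and $\cH$ a horizontal distribution. Assume that the holonomy of $\cH$ preserves a smooth metric $Q$ on the vertical bundle $\cV$, and that either $k=1$ or $Q$ is positively curved on the fibers. The following are equivalent:
\begin{enumerate}
\item some metric on $\cV$ completes $(\cH,g_B)$ to a positively curved submersion metric;
\item there is a smooth quadratic form $\sigma$ on $\cV^*$ such that
\begin{equation}\label{eq:linear}
\frac12\frac{d^2}{dt^2}\sigma(\varphi)+|W|^2-\lr{R_B^{-1}\dot W,\dot W}>0
\end{equation}
for every nonzero holonomy covector $\varphi$ along every horizontal geodesic.
\end{enumerate}
If (2) holds, the metric on $\cV$ dual to $\epsilon^{-2}Q^*+\sigma$ satisfies (1) for all small $\epsilon>0$.
\end{theoremA}

\begin{cor}\label{cor:collapse}
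Suppose that $M$ is positively curved, $\pi$ has bounded holonomy and $\pi_2(B)\neq0$. Then $M$ collapses to $B$ through positively curved submersion metrics with the given base metric and horizontal distribution. After rescaling, their fibers converge smoothly to a normal homogeneous space.
\end{cor}

Wilhelm's inequality is classical for totally geodesic fibers, where positive curvature forces fatness. It is proved for vertical warpings in \cite{Spe}, and for the classical positively curved manifolds in \cite{GR}. The counterexamples, which follow the work of Brendle and Hung \cite{BH}, live on $S^2\times S^2$ \cite{CGS,LPa} and on $S^3\times S^3$ and $S^7\times S^7$ \cite{LPb}. Gonz\'alez-\'Alvaro and Guijarro \cite{GG} bound $k$ when $\sec_M\geq1$ in terms of the conjugate radius of $B$ or the length of its shortest closed geodesic. The use of a closed geodesic in the base comes from their work, but our bounds involve neither a length nor the size of the curvature. For homogeneous fat bundles, the conclusion of Corollary \ref{cor:berger} goes back to B\'erard-Bergery \cite{BB}.

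Inequality \eqref{eq:linear} is a relative of the conditions of Strake and Walschap \cite{SW}, of Chaves, Derdzi\'nski and Rigas \cite{CDR}, and of Tapp \cite{Tap}. The implication (2)$\Rightarrow$(1) follows their method of shrinking the fibers. The case $\sigma=0$ corresponds to \cite{CDR}, and a version for sphere bundles is in \cite{Tap}. What we add is that \eqref{eq:linear} is necessary for every positively curved submersion metric, and that along a closed geodesic it is governed by the Morse index. The main tool is the dual holonomy fields of \cite{Spe}.

\subsection{Notation}
We follow \cite{GW,Spe}. The letters $X,Y$ denote horizontal vectors, which we identify with their projections to $B$, and $U,V$ denote vertical vectors. We write $A_XY=\frac12[X,Y]^v$ and $S_XU=-(\nabla_UX)^v$. The symbol $K(E,E')=R(E,E',E',E)$ stands for unreduced sectional curvature. Geodesics have unit speed. Along a horizontal geodesic $c$ with projection $\gamma$, a dot on a section of $\cH$ or $\cV$ denotes the covariant derivative projected to that bundle. On $\cH$ this is the covariant derivative of $B$ along $\gamma$. Finally, $R_B=R^B(\cdot,\dot\gamma)\dot\gamma$ is the Jacobi operator of $B$ on $\dot\gamma^\perp$. By O'Neill's formula, it is positive definite when $M$ is positively curved.

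\subsection{Holonomy and Rank}\label{sec:holintro}
Lifting a piecewise smooth curve $\gamma$ in $B$ horizontally gives a diffeomorphism $\psi_\gamma$ between the fibers over its endpoints. Loops at a point give the \emph{holonomy group}, and contractible loops give the \emph{restricted holonomy group}.

\begin{definition}
The holonomy is \emph{bounded} if there is a constant $C$ such that $\|d\psi_\gamma\|\leq C$ for all $\gamma$.
\end{definition}

Let $\psi_t$ be the holonomy along $\gamma|_{[0,t]}$ and let $c(t)=\psi_t(p)$. A \emph{holonomy covector} along $c$ is a section $\varphi$ of $\cV^*$ such that $\varphi(d\psi_tU)$ is constant for each $U\in\cV_p$. It defines a horizontal field $W\perp\dot c$ by
\[\lr{W,Y}=\varphi(A_{\dot c}Y).\]
The metric dual $\nu$ of $\varphi$ is a \emph{dual holonomy field}. It satisfies $\dot\nu=S_{\dot c}\nu$ \cite[Proposition 4.1]{Spe}, and $W=A^*_{\dot c}\nu$.

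The rank of $G/L$ is computed with an $\Ad$-invariant inner product on $\lie g$, and does not depend on the choice. Indeed, two choices differ by an operator that commutes with $\Ad$, and such an operator preserves the Lie algebra of every maximal torus.

\vspace{0.2cm}

Section \ref{sec:group} describes the holonomy group and section \ref{sec:curv} derives the curvature equation. Theorems \ref{thm:rank}, \ref{thm:round} and \ref{thm:linear} are proved in sections \ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}. Section \ref{sec:final} discusses what is left open.

\section{The Holonomy Group}\label{sec:group}

In this section $M$ is positively curved and $\pi$ has bounded holonomy. The metric $Q$ below is constructed in \cite[Section 6.4]{Spe} under an additional regularity assumption, which we do not need.

\begin{lemma}\label{lem:Q}
There is a smooth metric $Q$ on $\cV$ for which every $\psi_\gamma$ is an isometry. The closure $G$ of the restricted holonomy group in $\mathrm{Isom}(F,Q)$ is a compact connected Lie group, and it acts transitively on $F$.
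\end{lemma}

\begin{proof}
By Wilking's theorem \cite[Theorem 1]{Wil07}, any two points of $M$ are joined by a piecewise smooth horizontal curve. Fix $p\in M$. The differentials at $p$ of the holonomy diffeomorphisms that fix $p$ form a bounded subgroup of $GL(\cV_p)$, so they preserve an inner product. Pushing it forward along horizontal curves gives a well defined inner product $Q_q$ on each $\cV_q$, and all $\psi_\gamma$ preserve $Q$.

To see that $Q$ is smooth, let $\Gamma$ be the group generated by the flows of basic vector fields. Its elements restrict to holonomy diffeomorphisms on the fibers, so they preserve $Q$. A horizontal curve stays in one orbit of $\Gamma$, so $\Gamma$ is transitive on $M$. By the orbit theorem \cite{Sus}, each $T_qM$ has a basis of the form $((f_i)_*X_i)(q)$, $1\le i\le n+k$, with $f_i\in\Gamma$ and $X_i$ basic. Let $\Phi_s\in\Gamma$ be the composition of the flows of the fields $(f_i)_*X_i$ for times $s_i$. Then $s\mapsto\Phi_s(q)$ parametrizes a neighborhood of $q$, and $Q_{\Phi_s(q)}=(\Phi_s)_*Q_q$ is smooth in $s$.

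The restricted holonomy group is path connected, so $G$ is connected. It has finite index in the holonomy group, because $\pi_1(B)$ is finite. The holonomy group is transitive on $F$, so $G$ has finitely many orbits. They are closed and $F$ is connected, so there is only one.
\end{proof}

We regard $\lie g$ as a space of vector fields on $F$, so that $\Ad_g\xi=g_*\xi$. For $X,Y\in T_bB$, we regard $A_XY$ as a vector field on $\pi^{-1}(b)$.

\begin{lemma}\label{lem:AS}
If $\gamma$ runs from $\pi(F)$ to $b$ and $X,Y\in T_bB$, then $\psi_\gamma^*(A_XY)\in\lie g$.
\end{lemma}

\begin{proof}
Extend $X,Y$ to commuting fields near $b$, and let $\beta_s$ be the loop at $b$ that follows $X,Y,-X,-Y$, each for time $\sqrt s$. Then $\psi_\gamma^{-1}\psi_{\beta_s}\psi_\gamma$ is a $C^1$ curve in $G$. Its initial velocity is $2\psi_\gamma^*(A_XY)$.
\end{proof}

\section{The Curvature Equation}\label{sec:curv}

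For $Y=0$, the next formula is \cite[Proposition 4.2]{Spe}. When a horizontal vector is added, the unfavorable terms still form a single square.

\begin{prop}\label{prop:K}
Let $\nu$ be a dual holonomy field along a horizontal geodesic $c$ of any Riemannian submersion. For every horizontal $Y\perp\dot c$,
\begin{equation}\label{eq:K}
\begin{split}
K(\dot c,\nu+Y)={}&\frac12\frac{d^2}{dt^2}|\nu|^2+|W|^2+2\lr{\dot W,Y}+\lr{R_BY,Y}\\
&-3\,|S_{\dot c}\nu+A_{\dot c}Y|^2.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We work at $t=0$ and abbreviate $A=A_{\dot c}$ and $S=S_{\dot c}$. Let $f$ be the signed distance in $B$ from the hypersurface $\exp(\dot\gamma(0)^\perp)$. Its Hessian $P$ along $\gamma$ satisfies $P(0)=0$ and $\dot P(0)=-R_B$. The gradient of $f\circ\pi$ is a basic geodesic field that extends $\dot c$. With respect to $(\cH\cap\dot c^\perp)\oplus\cV$, the Hessian $\mathcal B$ of $f\circ\pi$ and the covariant derivative along $c$ are
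\[\mathcal B=\begin{pmatrix}P&-A^*\\-A&-S\end{pmatrix},\qquad
\nabla_{\dot c}E=\dot E+\mathcal AE,\qquad
\mathcal A=\begin{pmatrix}0&-A^*\\A&0\end{pmatrix}.\]
The Riccati equation reads $R(\cdot,\dot c)\dot c=-\dot{\mathcal B}-[\mathcal A,\mathcal B]-\mathcal B^2$. At $t=0$ it gives
\[R(\cdot,\dot c)\dot c=\begin{pmatrix}R_B-3A^*A&\dot A^*-2A^*S\\ \dot A-2SA&\dot S-S^2+AA^*\end{pmatrix}.\]
Since $\dot\nu=S\nu$, we have
\[\dot W=\dot A^*\nu+A^*S\nu,\qquad \frac12\frac{d^2}{dt^2}|\nu|^2=\lr{\dot S\nu,\nu}+2|S\nu|^2.\]
Therefore
\begin{align*}
R(\nu,\dot c,\dot c,\nu)&=\frac12\frac{d^2}{dt^2}|\nu|^2+|W|^2-3|S\nu|^2,\\
2R(\nu,\dot c,\dot c,Y)&=2\lr{\dot W,Y}-6\lr{S\nu,AY},\\
R(Y,\dot c,\dot c,Y)&=\lr{R_BY,Y}-3|AY|^2.
\end{align*}
The sum of these three lines is \eqref{eq:K}.
\end{proof}

Taking $Y=-R_B^{-1}\dot W$ and discarding the last square gives the following.

\begin{cor}\label{cor:ineq}
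If $\sec_M\geq\kappa>0$, then
\begin{equation}\label{eq:ineq}
\frac12\frac{d^2}{dt^2}|\nu|^2+|W|^2-\lr{R_B^{-1}\dot W,\dot W}\geq\kappa|\nu|^2.
\end{equation}
\end{cor}

The metric on the fibers enters the left-hand side only through a total derivative. We remove that term by averaging along a closed geodesic.

\section{Proof of Theorem \ref{thm:rank}}\label{sec:proof1}

Assume the hypotheses of the theorem. Its first assertions are contained in Lemma \ref{lem:Q}, so it remains to bound the rank.

\subsection{The Dual Index Form}
Let $\gamma$ be a closed geodesic in $B$ with period $\ell$. On $\ell$-periodic normal fields, define
\[I(Z)=\int_0^\ell|\dot Z|^2-\lr{R_BZ,Z}\,dt,\qquad I^*(W)=\int_0^\ell\lr{R_B^{-1}\dot W,\dot W}-|W|^2\,dt.\]
The index of $I$ is the Morse index $\ind\gamma$.

\begin{lemma}\label{lem:dual}
The index of $I^*$ is also $\ind\gamma$.
\end{lemma}

\begin{proof}
Set $DW=R_B^{-1/2}\dot W$. In the $L^2$ norm,
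\[I^*(W)=\|DW\|^2-\|W\|^2,\qquad I(R_B^{-1/2}Z)=\|D^*Z\|^2-\|Z\|^2.\]
So the two indices count the eigenvalues less than $1$ of the elliptic operators $D^*D$ and $DD^*$. These operators have the same nonzero eigenvalues, with the same multiplicities. Their kernels are the space of periodic parallel normal fields and its image under $R_B^{1/2}$, which have equal dimension.
\end{proof}

\subsection{Periodic Fields}
For use in section \ref{sec:proof2}, let $H\supset G$ be any compact connected Lie group of diffeomorphisms of $F$. Fix an $\Ad$-invariant inner product on $\lie h$ and set
\[\cC=\{\mu\in\lie h\ |\ \mu\perp\lie h_p\text{ for some }p\in F\},\]
where $\lie h_p$ is the isotropy algebra at $p$. The cone $\cC$ is $\Ad$-invariant.

Suppose that $\gamma$ is contractible and that $F$ is the fiber over $\gamma(0)$. Put $\psi=\psi_\ell\in G$. By Lemma \ref{lem:AS}, each $\mu\in\lie h$ defines a normal field $W_\mu$ along $\gamma$ by
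\[\lr{W_\mu(t),Y}=\lr{\mu,\psi_t^*(A_{\dot\gamma(t)}Y)}.\]
This field depends linearly on $\mu$.

\begin{prop}\label{prop:key}
If $\mu\in\cC$ is nonzero and $\Ad_\psi\mu=\mu$, then $W_\mu$ is $\ell$-periodic and $I^*(W_\mu)<0$.
\end{prop}

\begin{proof}
From $\psi_{t+\ell}=\psi_t\circ\psi$ we get $W_\mu(t+\ell)=W_{\Ad_\psi\mu}(t)=W_\mu(t)$.

Choose $p$ with $\mu\perp\lie h_p$. Since $H$ is transitive, the rule $\xi(p)\mapsto\lr{\mu,\xi}$ defines a nonzero covector on $T_pF$. Extend it to a holonomy covector along $c(t)=\psi_t(p)$, with metric dual $\nu$. By construction $A^*_{\dot c}\nu=W_\mu$.

The curve $c$ need not be closed. However, bounded holonomy gives
\[C^{-1}|\nu(0)|\leq|\nu(t)|\leq C|\nu(0)|,\]
so $\frac{d}{dt}|\nu|^2=2\lr{S_{\dot c}\nu,\nu}$ is bounded. Integrate \eqref{eq:ineq} over $[0,m\ell]$, divide by $m$, and let $m\to\infty$. We obtain
\[-I^*(W_\mu)\geq\kappa\,\ell\,C^{-2}|\nu(0)|^2>0.\qedhere\]
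\end{proof}

\subsection{Conclusion}
We need the following standard form of the Lyusternik--Fet theorem.

\begin{lemma}\label{lem:LF}
If $j\geq2$ and $\pi_j(B)\neq0$, then $B$ has a nonconstant contractible closed geodesic of index less than $j$.
\end{lemma}

\begin{proof}
Replace $B$ by its universal cover, which is compact, and let $\Lambda$ be its free loop space. Suppose that every nonconstant closed geodesic has index at least $j$. Apply \cite[Lemma 22.5]{Mil} to the energy on the finite-dimensional approximations of $\Lambda$, whose minimum set is the manifold $B$ of constant loops. That lemma does not require nondegeneracy, and it gives $\pi_{j-1}(\Lambda,B)=0$. But the evaluation fibration $\Lambda\to B$ has the constant loops as a section, so $\pi_{j-1}(\Lambda,B)\cong\pi_j(B)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $\pi_j(B)\neq0$ with $j\ge2$, and take $\gamma$ from Lemma \ref{lem:LF}. Holonomy groups at different points are conjugate, so we may assume that $F$ is the fiber over $\gamma(0)$. Take $H=G$.

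Let $\lie a$ be an abelian subalgebra of $\lie g$ orthogonal to $\lie l$. Since $G$ is compact and connected, $\psi$ lies in a maximal torus $T$, and $\Ad_g\lie a\subset\lie t$ for some $g\in G$. Every element of $\Ad_g\lie a$ belongs to $\cC$ and is fixed by $\Ad_\psi$. By Proposition \ref{prop:key}, the linear map $\mu\mapsto W_\mu$ is injective on $\Ad_g\lie a$, and $I^*$ is negative definite on its image. By Lemma \ref{lem:dual},
\[\dim\lie a\leq\ind\gamma<j.\]
Finally, the universal cover of $B$ is a closed simply connected $n$-manifold. By the Hurewicz theorem, $\pi_j(B)\neq0$ for some $2\leq j\leq n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:berger}]
The rank is one, so $[\xi,\eta]\neq0$ for linearly independent $\xi,\eta\in\lie l^\perp$. In a normal homogeneous metric, $K(\xi,\eta)\geq\frac14|[\xi,\eta]|^2>0$. In particular $\pi_1(F)$ is finite. The list is Berger's classification \cite{Ber}, as completed by Wilking \cite{Wil99}.
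\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Choose maximal abelian subalgebras $\lie t_L\subset\lie l$ and $\lie t\subset\lie g$ with $\lie t_L\subset\lie t$. The projection to $\lie l$ of an element of $\lie t$ commutes with $\lie t_L$, and so lies in $\lie t_L$. Hence $\lie t\cap\lie t_L^\perp$ is orthogonal to $\lie l$, and
\[\rank G-\rank L\leq\rank(G/L)<n.\]
By the exact homotopy sequence of $L\to G\to F$, the left-hand side equals $\sum_i(-1)^{i+1}\dim(\pi_i(F)\otimes\mathbb Q)$. This number is $r$ in both cases.
\end{proof}

\section{Proof of Theorem \ref{thm:round}}\label{sec:proof2}

Scale the metric so that $B$ is the unit sphere. The idea is to turn a great circle continuously into its reverse. Proposition \ref{prop:key} attaches a sign to each fixed vector of its holonomy in $\cC$, and we show that this sign would have to change.

Suppose that $k\geq4$. By Corollary \ref{cor:berger} and the classification \cite{Ber,Wil99,WZ}, there are two possibilities. Either $G$ acts by isometries of a rank one symmetric metric on $F$, or $G/L$ is, up to a finite kernel, one of the three presentations in that corollary. In the first case let $H$ be the identity component of the isometry group of that metric. In the second let $H=G$. In both cases $H$ is semisimple.

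Let $\tilde H$ be the universal cover of $H$, $\lie t$ a maximal abelian subalgebra, and $\Delta\subset\lie t$ the closed fundamental alcove. We use the following facts \cite[Chapters VI and IX]{Bou}. Every element of $\tilde H$ is conjugate to $\exp a$ for exactly one $a\in\Delta$, and has connected centralizer. Every central element is $\exp\lambda$ for a vertex $\lambda$ of $\Delta$. For such a vertex, let $w_\lambda$ be the longest element of its stabilizer in the Weyl group. Then $w_\lambda$ is an involution and
\begin{equation}\label{eq:alcove}
\lambda-w_\lambda\Delta=\Delta.
\end{equation}

\begin{lemma}\label{lem:xi}
If $\exp\lambda$ lies in the kernel of $\tilde H\to H$, there is a nonzero $\xi\in\cC\cap\lie t$ with $w_\lambda\xi=-\xi$.
\end{lemma}

\begin{proof}
We use the standard coordinates $e_i$ on $\lie t$, up to a common scale.

Suppose that $F=S^{N-1}$ with $N\geq5$, or that $F=B^7$ and $N=5$. Then $H=SO(N)$ and $\cC$ contains all skew matrices of rank two. For $B^7$, view $\mathbb R^5$ as the traceless symmetric $3\times3$ matrices: the exterior product of two commuting ones is orthogonal to $\lie{so}(3)$. Here $\lambda$ is $0$ or lies on the $e_1$-axis. Its stabilizer is the Weyl group of $SO(N)$ or of $SO(N-2)$, and $w_\lambda e_2=-e_2$ in both cases.

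Suppose that $F$ is $\mathbb{CP}^m$ with $m\geq2$, $B^{13}$ or $W^7$. Then $\lie h$ has a factor $\lie{su}(l)$ with $l\geq3$, and $\lie h_p^\perp$ contains the complement of $\lie u(l-1)$ in that factor. So $\cC$ contains all the vectors $e_a-e_b$. On this factor, $w_\lambda$ reverses the order of the coordinates within each of at most two blocks. One block has size at least two, and we take its first and last indices for $a$ and $b$.

If $F=\mathbb{HP}^m$ with $m\geq2$, then $\cC$ contains $e_1-e_{m+1}$. The element $w_\lambda$ is either $-1$ or the reversal of all the coordinates. If $F$ is the Cayley plane, then $\lambda=0$ and $w_\lambda=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Let $\gamma_\theta$, $0\leq\theta\leq\pi$, be the great circles through one point, with initial direction at angle $\theta$. Let $h_\theta\in H$ be their holonomies, and let $J$ denote rotation by a right angle in $TB$. Put
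\[\omega_\theta(\mu)=\int_0^{2\pi}\lr{W_\mu,J\dot\gamma_\theta}\,dt,\]
where $W_\mu$ is computed along $\gamma_\theta$. This is continuous in $\theta$ and linear in $\mu$. By Wirtinger's inequality, $I^*\geq0$ on periodic normal fields of mean zero. Hence Proposition \ref{prop:key} gives
\begin{equation}\label{eq:nonzero}
\omega_\theta(\mu)\neq0\quad\text{whenever }\ 0\neq\mu\in\cC\ \text{ and }\ \Ad_{h_\theta}\mu=\mu.
\end{equation}
The circle $\gamma_\pi$ is the reverse of $\gamma_0$, so $h_\pi=h_0^{-1}$. Since $A_XJX$ is unchanged under $X\mapsto-X$, the integrand for $\gamma_\pi$ at time $t$ equals the one for $\gamma_0$ at time $-t$. Thus $\omega_\pi=\omega_0$ on the vectors fixed by $\Ad_{h_0}$, for which the integrand is periodic.

Lift $h_\theta$ to a path $\tilde h_\theta$ in $\tilde H$. Then $\tilde h_\pi=\exp(\lambda)\tilde h_0^{-1}$, where $\exp\lambda$ lies in the kernel of $\tilde H\to H$. Take $\xi$ from Lemma \ref{lem:xi} and consider the compact set
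\[\mathcal Z=\{(\theta,g,a)\in[0,\pi]\times\tilde H\times\Delta\ |\ g\exp(a)g^{-1}=\tilde h_\theta\}.\]
It projects onto $[0,\pi]$, and the fibers are cosets of connected centralizers. So $\mathcal Z$ is connected. By \eqref{eq:nonzero}, the function $(\theta,g,a)\mapsto\omega_\theta(\Ad_g\xi)$ has constant sign on $\mathcal Z$.

Now take $(0,g,a)\in\mathcal Z$ and let $u\in\tilde H$ represent $w_\lambda$. We have $\tilde h_\pi=g\exp(\lambda-a)g^{-1}$, so \eqref{eq:alcove} shows that $(\pi,gu,\lambda-w_\lambda a)\in\mathcal Z$. At this point the function takes the value
\[\omega_\pi(\Ad_g w_\lambda\xi)=-\omega_0(\Ad_g\xi),\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:proof3}

If (1) holds, let $\sigma$ be the dual of the vertical metric. Then \eqref{eq:linear} follows from Corollary \ref{cor:ineq}.

Conversely, assume (2). Write $Q^*$ for the dual of $Q$. The left-hand side of \eqref{eq:linear} is a continuous function of $\dot c(t)$ and $\varphi(t)$, quadratic in $\varphi(t)$. By compactness it is at least $\delta\,Q^*(\varphi)$ for some $\delta>0$. Let $Q_\epsilon$ be the vertical metric dual to $Q^*+\epsilon^2\sigma$, and set
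\[g_\epsilon=\pi^*g_B+\epsilon^2Q_\epsilon.\]
From now on, norms and curvatures refer to $g_\epsilon$, and constants are independent of $\epsilon$.

\subsection{The Size of the Curvature Tensor}
The fibers of $\pi^*g_B+Q$ are totally geodesic, and $Q_\epsilon-Q=O(\epsilon^2)$ in every $C^m$ norm. Multiplying the vertical metric by $\epsilon^2$ changes neither the vector $A_XY$, nor the endomorphism $S_X$, nor the induced connection on $\cV$. Therefore, for unit $X$ and $U$,
\begin{gather*}
|A|,\ |\nabla_XA|=O(\epsilon),\qquad |\nabla_UA|=O(1),\\
|S|,\ |\nabla_XS|=O(\epsilon^2),\qquad |\nabla_US|=O(\epsilon).
\end{gather*}
The Gray--O'Neill equations \cite[Section 1.5]{GW} now give the following, for some $\kappa>0$ and all small $\epsilon$:
\begin{enumerate}
\item[(a)] $K(X,Y)\geq\kappa|X\wedge Y|^2$ and $K(U,V)\geq\kappa\epsilon^{-2}|U\wedge V|^2$;
\item[(b)] the components of $R$ with exactly one or exactly three vertical entries are $O(\epsilon)$;
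\item[(c)] the components of $R$ with two vertical entries are $O(1)$.
\end{enumerate}

Let $V$ be a vertical vector with dual covector $\varphi$. Then $|V|^2=\epsilon^{-2}Q^*(\varphi)+\sigma(\varphi)$, so $Q^*(\varphi)=(1+o(1))\epsilon^2|V|^2$. The function $Q^*(\varphi)$ is constant along holonomy covectors, so $|\nu|^2$ may be replaced by $\sigma(\varphi)$ in \eqref{eq:K}. This has two consequences. First,
\begin{equation}\label{eq:mixed}
K(X,V)=O(\epsilon^2)|X|^2|V|^2.
\end{equation}
Second, completing the square in $Y$ shows that, for unit $X$ and $Y\perp X$,
\begin{equation}\label{eq:flag}
K(X,Y+V)\geq\frac\delta2\epsilon^2|V|^2-3|S_XV+A_XY|^2.
\end{equation}

\subsection{General Planes}
Suppose that, for a sequence $\epsilon\to0$, the metric $g_\epsilon$ has a plane of curvature $K\leq0$. Diagonalizing the horizontal part of the metric on this plane gives an orthonormal basis $X+U$, $Y+V$ with
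\[X\perp Y,\qquad U\perp V,\qquad |X|\geq|Y|,\qquad |V|\geq|U|.\]
Put $a=|X||Y|$ and $b=|U||V|$. Expanding, we get
\begin{equation}\label{eq:expand}
\begin{split}
K={}&K(X,Y+V)+K(U,V)+K(U,Y)+2R(X,Y,Y,U)\\
&+2R(X,Y,V,U)+2R(X,V,Y,U)\\
&+2R(X,V,V,U)+2R(U,Y,V,U).
\end{split}
\end{equation}
By (a)--(c) and \eqref{eq:mixed}, there is a constant $C'$ such that
\[0\geq K\geq\kappa(a^2+\epsilon^{-2}b^2)-C'(\epsilon a+ab+\epsilon b+\epsilon^2).\]
This forces $a=O(\epsilon)$ and $b=O(\epsilon^2)$. Since $|Y|^2\leq a$ and $|U|^2\leq b$, both $|X|$ and $|V|$ tend to $1$. It follows that $|Y|=O(\epsilon)$ and $|U|=O(\epsilon^2)$.

In \eqref{eq:expand}, the term $K(U,V)$ is nonnegative and all later terms are $O(\epsilon^3)$. Also $|S_XV+A_XY|=O(\epsilon^2)$. By \eqref{eq:flag},
\[K\geq\frac\delta4\epsilon^2-O(\epsilon^3)>0\]
for small $\epsilon$. This contradiction proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor:collapse}]
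The closure of the full holonomy group is compact and normalizes $G$. Choose an inner product on $\lie g$ that it preserves. The associated normal metric on $F$ is then holonomy invariant, so it extends by holonomy to a smooth invariant metric $Q$ on $\cV$. By Corollary \ref{cor:berger}, either $k=1$ or $Q$ is positively curved. Condition (1) of Theorem \ref{thm:linear} holds by hypothesis, so the metrics $g_\epsilon$ are positively curved for small $\epsilon$. Their rescaled fiber metrics $Q_\epsilon$ converge smoothly to $Q$.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Remarks on the proofs}
The proof of Theorem \ref{thm:rank} gives more than was stated: \emph{every} nonconstant contractible closed geodesic in $B$ has index at least $\rank(G/L)$. Compactness of $G$ is what produces the periodic fields $W_\mu$. For a general diffeomorphism $\psi$ of the fiber there is no maximal torus to supply them, so the argument does not apply to unbounded holonomy. Nor have we treated Riemannian foliations whose leaf space is not a manifold.

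The solutions $\sigma$ of \eqref{eq:linear} form a convex set, so they can be averaged. Thus, in the setting of Theorem \ref{thm:linear}, if a positively curved submersion metric exists, it can be chosen invariant under any compact group of bundle automorphisms that preserves $\cH$, $g_B$ and $Q$.

\subsection{Fibers of rank one}
When $\pi_2(B)\neq0$, Corollary \ref{cor:berger} shows that every fiber of dimension greater than $16$ is covered by a sphere or by a complex or quaternionic projective space. Theorem \ref{thm:round} excludes these spaces themselves over the round two-sphere. Its proof uses a path of closed geodesics of index one that joins a geodesic to its reverse, and a generic base metric has no such path. The following therefore remains open.

\begin{question}
Under bounded holonomy, is the dimension of the fiber of a positively curved Riemannian submersion bounded in terms of the dimension of the base?
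\end{question}

For bases with nontrivial $\pi_2$, Theorems \ref{thm:rank} and \ref{thm:linear} reduce this question to the solvability of \eqref{eq:linear} for connections on bundles of space forms and projective spaces, up to finite quotients of the fiber.

\end{document}
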